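\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pZ}{\partial_Z^{-1}}
\newcommand{\py}{\partial_y^{-1}}

\title[Near-blowup asymptotics and analytic extension]{A short proof of the near-blowup asymptotics and the analytic extension for the inviscid primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collot, Ibrahim and Qian recently described horizontally odd solutions of the two-dimensional inviscid primitive equations near a singularity on the symmetry axis. They expanded the first and third horizontal derivatives beyond leading order, and proved that the horizontal radius of analyticity is at least a multiple of $(T-t)^{3/2}$.

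We give a short, self-contained proof of these three theorems. We renormalize with the classical Lagrangian solution of the Proudman--Johnson equation, so that no stability analysis of the blow-up profile is needed. A majorant series then reduces the analytic bounds to a recursion of Catalan type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The inviscid primitive equations}

The two-dimensional inviscid primitive equations, or hydrostatic Euler equations, on the strip $0\le Z\le1$ read
\begin{equation}\label{PE}
u_t+uu_X+wu_Z+p_X=0,\qquad p_Z=0,\qquad u_X+w_Z=0,\qquad w|_{Z=0,1}=0.
\end{equation}
They are ill-posed in Sobolev spaces \cite{Ren,HKN} and locally well-posed for analytic data \cite{KTVZ}, and their solutions can blow up \cite{CINT,Wong}. We study solutions that are odd in $X$. With $\av{F}=\int_0^1F\,dZ$ and $\pZ F=\int_0^ZF$, such solutions satisfy
\[
\av u=0,\qquad w=-\pZ u_X,\qquad p_X=-\av{u^2}_X .
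\]
Collot, Ibrahim and Lin \cite{CIL} found a stable blow-up regime for the trace of $u_X$ on the axis $X=0$. Starting from that result, Collot, Ibrahim and Qian \cite[Theorems 1.1, 1.3 and 1.6]{CIQ} obtained refined expansions on the axis and used them to reconstruct the solution near the axis up to the blow-up time. Our purpose is to prove their three theorems by a simpler argument. No result of \cite{CIL} or \cite{CIQ} is used.

\subsection{Blow-up of the first derivative and the vertical scale}

The trace $a(t,Z)=-u_X(t,0,Z)$ solves the Proudman--Johnson equation
\begin{equation}\label{PJ}
a_t-a^2+(\pZ a)a_Z+2\av{a^2}=0,\qquad \av a=0 .
\end{equation}
Childress, Ierley, Spiegel and Young \cite{CISY} found singular solutions of \eqref{PJ} in Lagrangian coordinates. Sarria and Saxton \cite{SS1,SS2} and Sarria \cite{Sar} used a general Lagrangian formula to relate blow-up to the shape of the datum near its maximum. The data relevant here form the set
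\[
\mathcal O=\bigl\{a_0\in C^2([0,1]):\ \av{a_0}=0,\ \ a_0'(0)<0,\ \ a_0(Z)<a_0(0)\text{ for }0<Z\le1\bigr\},
\]
which is open in the space of mean-free $C^2$ functions. Given a blow-up time $T$, we write
\[
s=-\ln(T-t),\qquad z=sZ .
\]

\begin{theorem}\label{thm:a}
For every $a_0\in\mathcal O$, the solution of \eqref{PJ} blows up at a finite time $T$. There is $C_\nu\in\R$ such that, as $t\uparrow T$,
\begin{equation}\label{exp-a}
a=\frac1{T-t}\Bigl(e^{-z}-\frac{2\ln s}{s}\,ze^{-z}+\frac{(2+(1+C_\nu)z)e^{-z}-1}{s}\Bigr)+R_0,
\end{equation}
where
\[
\|\partial_Z^kR_0\|_{L^\infty([0,1])}\lesssim\frac{(\ln s)^2}{(T-t)s^{2-k}},\qquad k=0,1 .
\]
Conversely, if a solution of \eqref{PJ} with datum $a_0\in C^2$ has such an expansion, then $a_0\in\mathcal O$.
\end{theorem}

In \cite{CIQ} this expansion is proved for the data near the profile constructed in \cite{CIL}, and the next two theorems are stated for any solution satisfying it. By the converse above, that hypothesis is the same as $a_0\in\mathcal O$.

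\subsection{Blow-up of the third derivative and the Burgers scale}

The trace $b(t,Z)=u_{XXX}(t,0,Z)$ solves the linear equation
\begin{equation}\label{eq-b}
b_t-4ab+(\pZ a)b_Z+3a_Z\,\pZ b+8\av{ab}=0 .
\end{equation}

\begin{theorem}\label{thm:b}
Let $a_0\in\mathcal O$ and $b_0\in C^1([0,1])$. The solution of \eqref{eq-b} exists on $[0,T)$. There is $f_\infty\in\R$ such that, as $t\uparrow T$,
\[
b=\frac1{(T-t)^4}\Bigl(c(t)e^{-z}+\frac{\ln s}{s}\Phi(z)+\frac1s\Psi(z)\Bigr)+R_1,
\qquad \|R_1\|_{L^\infty([0,1])}\lesssim\frac{(\ln s)^2}{(T-t)^4s^2},
\]
where $c(t)=(T-t)^4b(t,0)=f_\infty+O(1/s)$ and
\[
\Phi(z)=-2f_\infty ze^{-z},\qquad
\Psi(z)=f_\infty\bigl(-1+C_\nu ze^{-z}-\tfrac12e^{-z}+e^{-2z}+\tfrac12e^{-3z}\bigr).
\]
\end{theorem}

Both error bounds are smaller than those of \cite{CIQ} by a factor $\ln s$. When $f_\infty\ne0$, the horizontal length $|a/b|^{1/2}$ at the origin is of order $(T-t)^{3/2}$, as for a generic Burgers singularity.

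\subsection{Two-dimensional extension and the radius of analyticity}

Inserting $u=\sum_{i\ge0}v_i(t,Z)X^{2i+1}$ into \eqref{PE} gives the hierarchy
\begin{equation}\label{hier}
\partial_tv_i+\sum_{\substack{j+l=i\\ j,l\ge0}}\Bigl[(i+1)v_jv_l-(2j+1)(\pZ v_j)\,\partial_Zv_l-(2i+2)\av{v_jv_l}\Bigr]=0 .
\end{equation}
Its first two equations are \eqref{PJ} and \eqref{eq-b}, with $v_0=-a$ and $v_1=b/6$. We set $u_{i,k}=(2i+1)!\,\partial_Z^kv_i$. This is $\partial_X^{2i+1}\partial_Z^ku(t,0,Z)$ as long as $u$ exists, and the system written for $u_{i,k}$ in \cite{CIQ} is the $k$-th derivative of \eqref{hier}. The idea of rebuilding a singular solution from such a hierarchy appears in the work of Collot, Ghoul, Ibrahim and Masmoudi \cite{CGIM} on the Prandtl system. The main result is the following.

\begin{theorem}\label{thm:main}
Let $a_0\in\mathcal O$, and let $t_0<T$ be close enough to $T$, depending only on $a_0$. Let $u_0$ be real-analytic on $\R\times[0,1]$ and odd in $X$, with $\av{\partial_Xu_0}=0$ and $\partial_Xu_0(0,\cdot)=-a(t_0,\cdot)$.
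\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item \emph{Derivative bounds.} The solution of \eqref{hier} whose data at $t_0$ are the Taylor coefficients of $u_0$ exists on $[t_0,T)$. There are $M,\rho>0$ such that, for all $t\in[t_0,T)$, $Z\in[0,1]$ and $i,k\ge0$,
\begin{equation}\label{main-bound}
|u_{i,k}(t,Z)|\le M\rho^{-2i-k-1}(2i+1)!\,k!\,(T-t)^{-3i-1}s^k\Bigl((T-t)^Z+\frac{\mathbf 1_{k=0}}{s}\Bigr).
\end{equation}
The last factor is at most $2$.
\item \emph{Analytic extension.} The series $\tilde u=\sum_iv_i(t,Z)X^{2i+1}$ converges for $|X|<R_X(t):=\rho(T-t)^{3/2}$, and defines a solution of \eqref{PE} on $\{t_0\le t<T,\ |X|<R_X(t),\ 0\le Z\le1\}$. Every smooth odd solution $u$ of \eqref{PE} that is real-analytic in $X$ and has $u(t_0)=u_0$ equals $\tilde u$ on this set for as long as it exists.
\end{enumerate}
\end{theorem}

For $2L$-periodic data, (ii) applies in particular to the solution given by the local analytic theory.

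\begin{remark}
In \cite[Theorem 1.6]{CIQ} the time $t_0$ is relabelled $0$, and the derivative bound is printed without a factorial in $k$. This is a misprint. The estimate proved in \cite[Section 6.7]{CIQ} carries $(2i+k+1)!$, which is at least $(2i+1)!\,k!$. The factorial cannot be dropped, even at $t=t_0$. Indeed, adding $\sin^5(\pi X/L)\bigl(\frac1{1+Z}-\ln2\bigr)$ to $u_0$ preserves all the hypotheses and both traces $a,b$, and it changes $u_{2,k}(t_0,0)$ by $5!\,(\pi/L)^5(-1)^kk!$ for $k\ge1$.
\end{remark}

\subsection{Aspects of the proof}

The proof in \cite{CIQ}, the only earlier one that we know, refines the stability theorem of \cite{CIL} by a bootstrap in modulated variables and transfers the result to $(s,z)$. The analytic bounds are then obtained by an induction on the shells $i+k$, with a time-dependent radius and separate estimates for ten families of nonlinear terms. We make two main changes.

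First, we take the self-similar variables from the Lagrangian solution of \eqref{PJ}. The formula is that of \cite[Section 3]{SS1}, and the logarithmic growth of the integral $K$ below was observed in \cite{SS2}. In these variables the profile is an exponential minus a constant, up to an error $O(T-t)$, and every term $\ln s$ in the theorems comes from the final return to $(s,z)$. Theorem \ref{thm:a} becomes the evaluation of an integral. Theorem \ref{thm:b} needs one explicit corrector and one application of Gronwall's lemma.

Second, we induct on the horizontal order $i$ and collect all vertical derivatives in a power series $N_i(\xi)$. The analyticity of $a$ is read off from the formula, so $v_0$ is not part of the induction. The only term that loses a vertical derivative has the form $N_jN_l'$ with $j+l=i$. It is compatible with the majorants $(1-R\xi)^{-(2i-1)}$, because $(2j-1)+2l=2i-1$. This is Cauchy's method of majorants, with a pole of increasing order in the spirit of Nagumo \cite{Nag}.

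We keep two ideas from \cite{CIQ}. One is to split $b$ according to its value at the origin, with a weight vanishing there; our corrector is their profile $\Psi$ in the new variables. The other is a weight of the form $e^{-z}+1/s$, for which the equation of $v_i$ has net damping $i-1$. Both computations are carried out below.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:not} fixes notation and Section \ref{sec:ren} sets up the renormalization. Sections \ref{sec:a}, \ref{sec:b} and \ref{sec:an} prove Theorems \ref{thm:a}, \ref{thm:b} and \ref{thm:main}, in that order.

\section{Notation}\label{sec:not}

The renormalized vertical variable is called $y$. We write $\py F=\int_0^yF$ and
\[
\phi=e^{-y},\qquad W=1-\phi,\qquad F^{[k]}=\frac{\partial_y^kF}{k!}.
\]
Since $e^y\ge1+y$, we have $y\phi\le W$ and $y\le(1+y)W$. The norm $\|\cdot\|$ is the supremum in the vertical variable at a fixed time.

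Constants in $C$, $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on the data, but not on time, position, or the indices $i,k$. The symbol $o(1)$ stands for a quantity that tends to $0$ as $t\uparrow T$, uniformly in position and in the indices, at a rate depending only on $a_0$. For formal power series with nonnegative coefficients, $F\ll G$ means that each coefficient of $F$ is at most the corresponding coefficient of $G$. Sums, products and differentiation preserve this relation.

\section{Renormalized equations in Lagrangian self-similar coordinates}\label{sec:ren}

\subsection{The renormalization}

Fix $a_0\in\mathcal O$, and put $\kappa=-a_0'(0)$ and $g(\alpha)=(a_0(0)-a_0(\alpha))/\kappa$. Then
\begin{equation}\label{g}
g(\alpha)\asymp\alpha,\qquad g'(\alpha)=1+O(\alpha)\qquad\text{on }[0,1].
\end{equation}
For $\eps=e^{-\sigma}>0$ and $\alpha\in[0,1]$, define
\[
y=\int_0^\alpha\frac{d\beta}{\eps+g(\beta)},\qquad K=\int_0^1\frac{d\beta}{\eps+g(\beta)},\qquad
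\psi=\frac{\eps}{\eps+g(\alpha)},\qquad \lambda=\frac{\eps K^2}{\kappa}.
\]
We regard $\psi\in(0,1]$ as a function of $\sigma$ and $y\in[0,K]$, and write $\mu=K^{-1}\int_0^K\psi\,dy$ for its mean. Let $D$ be the derivative in $\sigma$ at fixed $\alpha$. Since $Dy=\int_0^\alpha\eps(\eps+g)^{-2}=\py\psi$ and $\partial_y=(\eps+g)\partial_\alpha$, we have
\begin{equation}\label{ids}
D=\partial_\sigma+(\py\psi)\partial_y,\qquad K_\sigma=\mu K,\qquad D\psi=-\psi(1-\psi),\qquad \psi_y=-g'(\alpha)\psi .
\end{equation}
By \eqref{g}, $K\asymp\ln(1+1/\eps)$. Hence $T:=\kappa^{-1}\int_0^\infty K^2\,d\eps$ is finite, and we can relate $(\sigma,y)$ to $(t,Z)$ by
\begin{equation}\label{coords}
T-t=\frac1\kappa\int_0^\eps K(\eps')^2\,d\eps',\qquad Z=\frac yK .
\end{equation}
Thus $dt=\lambda\,d\sigma$ and $\av F=K^{-1}\int_0^KF\,dy$.

\begin{lemma}\label{lem:formula}
Equation \eqref{PJ} has a unique $C^1$ solution on $[0,T)$ with datum $a_0$. Its characteristics are the curves $\alpha=\mathrm{const}$, and $a=(\psi-\mu)/\lambda$ for $0<t<T$.
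\end{lemma}

\begin{proof}
Let $a$ be a solution and let $\gamma(t,\alpha)$ be the flow of $\pZ a$. This field vanishes at both ends, so $\gamma(t,\cdot)$ is a diffeomorphism of $[0,1]$. The function $J=1/\gamma_\alpha$ satisfies $J_t=-(a\circ\gamma)J$, and hence $J_{tt}=2\av{a^2}J$. The coefficient of this equation does not depend on $\alpha$. So the Wronskian of $J$ and $J_0=J|_{\alpha=0}$ is constant in time:
\begin{equation}\label{wronsk}
J_0^2\,\partial_t(J/J_0)=J_0J\,\bigl(a(t,0)-a(t,\gamma)\bigr)=a_0(0)-a_0(\alpha).
\end{equation}
Together with $\int_0^1J^{-1}d\alpha=1$, this gives
\begin{equation}\label{eta}
J=J_0(1+\eta g),\qquad J_0=\int_0^1\frac{d\alpha}{1+\eta g},\qquad \eta_t=\frac{\kappa}{J_0^2},\qquad\eta(0)=0 .
\end{equation}
With $\eps=1/\eta$ these relations become $J=K(\eps+g)$ and $\eps_t=-\kappa/K^2$. Therefore $\eps$ is given by \eqref{coords}, $\gamma=y/K$, and $a=-\lambda^{-1}D\ln J=(\psi-\mu)/\lambda$.

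For existence, define $J$ on $[0,T)$ by \eqref{eta}, and set $\gamma=\int_0^\alpha J^{-1}$ and $a\circ\gamma=-J_t/J$. Then $\gamma$ is the flow of $\pZ a$, and $\av a=0$ because $\gamma(t,1)=1$. Identity \eqref{wronsk} holds, and at $t=0$ it gives $a(0,\cdot)=a_0$. Its time derivative shows that $J_{tt}/J=(a^2-a_t-(\pZ a)a_Z)\circ\gamma$ does not depend on $\alpha$. Averaging in $Z$ identifies this quantity as $2\av{a^2}$.
\end{proof}

\subsection{The renormalized hierarchy}

For $i\ge1$, write \eqref{hier} in the variables $(t,\alpha)$. The transport term disappears. What remains is a linear ordinary differential equation for $v_i$ in $C^1([0,1])$, with bounded operator coefficients continuous on $[0,T)$ and a source built from $v_1,\dots,v_{i-1}$. So $b$ exists on $[0,T)$ and is unique. For smooth data the same argument works in every $C^m([0,1])$. By induction, all the $v_i$ are then smooth, unique, and defined up to time $T$.

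Set $F_i=\lambda^{3i+1}v_i$, so that $F_0=\mu-\psi$. Since $\lambda_\sigma=(2\mu-1)\lambda$, equation \eqref{hier} for $i\ge1$ becomes
\begin{equation}\label{Fi}
DF_i+d_iF_i+(2i+1)\psi_y\,\py F_i+(4i+4)\av{(\psi-\mu)F_i}=Q_i,
\end{equation}
where
\begin{align}
d_i&=3i+1-(2i+2)\psi-4i\mu,\notag\\
Q_i&=\sum_{\substack{j+l=i\\ j,l\ge1}}\Bigl[(2j+1)(\py F_j)\,\partial_yF_l-(i+1)F_jF_l+(2i+2)\av{F_jF_l}\Bigr].\label{Qi}
\end{align}
All our estimates for \eqref{Fi} rest on the following observation.

\begin{lemma}\label{lem:damp}
Suppose that $N=\sup|V|$ is finite on $\{\sigma_0\le\sigma\le\sigma_1,\ 0<y\le K\}$, and that on this set
\[
|DV+\Gamma V|\le\Gamma\,(\theta N+m),
\]
with a continuous function $\Gamma\ge0$ and constants $0\le\theta<1$, $m\ge0$. Then $N\le\|V(\sigma_0)\|+m/(1-\theta)$.
\end{lemma}

\begin{proof}
Multiply by $\exp\int_{\sigma_0}^\sigma\Gamma$ and integrate at fixed $\alpha$. This gives $N\le\max\{\|V(\sigma_0)\|,\ \theta N+m\}$.
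\end{proof}

\section{The first order derivative on the axis}\label{sec:a}

\begin{lemma}\label{lem:asym}
Let $c_0=\ln g(1)+\int_0^1(1-g')/g$. As $\eps\to0$, uniformly for $0\le y\le K$,
\begin{gather}
\psi\asymp\phi,\qquad |\psi-\phi|+|\partial_y(\psi-\phi)|\lesssim\eps,\qquad \mu=\frac1K+O(\eps),\label{psi}\\
K=\sigma+c_0+O(\eps K),\qquad \frac{T-t}{\lambda}=1+\frac2K+O(K^{-2}).\label{K}
\end{gather}
In particular $\eps\asymp e^{-K}$.
\end{lemma}

\begin{proof}
By \eqref{g},
\[
y+\ln\psi=\int_0^\alpha\frac{1-g'}{\eps+g}\,d\beta=O(\alpha).
\]
Hence $\psi\asymp\phi$ and $|\psi-\phi|\lesssim\alpha\psi\lesssim\eps$. Likewise $|\psi_y+\psi|\lesssim\alpha\psi\lesssim\eps$ by \eqref{ids}. At $\alpha=1$ the same identity reads $K=\sigma+\ln(\eps+g(1))+\int_0^1\frac{1-g'}{\eps+g}$. Setting $\eps=0$ in the last two terms costs $O(\eps K)$, because $(1-g')/g$ is bounded. This proves the formula for $K$, and that for $\mu$ follows by averaging $\psi=\phi+O(\eps)$. Finally, integrating the square of $K=\ln(1/\eps)+c_0+O(\eps K)$ gives $\int_0^\eps K^2=\eps(K^2+2K+O(1))$.
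\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:a}]
Put $C_\nu=\ln\kappa-c_0-1$. Taking logarithms in \eqref{K} gives $s=K-2\ln K+1+C_\nu+O(1/K)$. Therefore
\begin{equation}\label{delta}
K=(1+\delta)s,\qquad y=(1+\delta)z,\qquad \delta=\frac{2\ln s-1-C_\nu}{s}+O\Bigl(\frac{\ln s}{s^2}\Bigr).
\end{equation}
Taylor's formula in $\delta$ gives $e^{-y}=e^{-z}-\delta ze^{-z}+O(\delta^2)$ in $C^1_z([0,\infty))$. By Lemmas \ref{lem:formula} and \ref{lem:asym},
\[
(T-t)a=\Bigl(1+\frac2s\Bigr)\Bigl(e^{-z}-\delta ze^{-z}-\frac1s\Bigr)+O\Bigl(\frac{(\ln s)^2}{s^2}\Bigr)\qquad\text{in }C^1_z([0,s]).
\]
Since $\partial_Z=s\partial_z$, this is \eqref{exp-a} with the stated remainder.

Conversely, suppose that a solution has this expansion. Then $(T-t)a-e^{-z}\to0$ in $C^1_z([0,s])$. So for $t$ near $T$ we have $a_Z(t,0)<0$ and $a(t,Z)<a(t,0)$ for $Z>0$. Identity \eqref{wronsk} holds for every solution of \eqref{PJ}, and it carries both properties back to $a_0$.
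\end{proof}

\section{The third order derivative on the axis}\label{sec:b}

By \eqref{Fi}, the function $B=\lambda^4b=6F_1$ solves
\begin{equation}\label{B}
\mathcal MB+8\av{(\psi-\mu)B}=0,\qquad \mathcal M=D+4(1-\psi-\mu)+3\psi_y\,\py .
\end{equation}
We compare it with
\[
B^*=\phi+\frac{\Theta}{K},\qquad \Theta(y)=-1-y\phi-\tfrac12\phi+\phi^2+\tfrac12\phi^3 .
\]
Note that $|\Theta|+|1-B^*|\lesssim W$.

\begin{proposition}\label{prop:B}
Let $\sigma_0$ be large, depending only on $a_0$, and let $B$ be a $C^1$ solution of \eqref{B} for $\sigma\ge\sigma_0$. Put $f(\sigma)=B(\sigma,0)$. Then there is $f_\infty\in\R$ such that
\[
f=f_\infty+O(K^{-1}),\qquad B=fB^*+O(K^{-2}).
\]
In particular $|B|\lesssim\psi+1/K$.
\end{proposition}

\begin{proof}
\textbf{Step 1: $B^*$ is an approximate solution.} We claim that
\begin{equation}\label{approx}
\mathcal MB^*=-4\mu+O(K^{-2}W),\qquad 8\av{(\psi-\mu)B^*}=4\mu+O(K^{-2}).
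\end{equation}
The second relation follows from \eqref{psi}, since $\av{\phi^2}=\frac1{2K}+O(\eps)$ and the other terms are $O(K^{-2})$. For the first, let $\mathcal A=W\partial_y+4W-3\phi\,\py$. Direct computation gives
\[
\mathcal A\phi=0,\qquad \mathcal A(1+y\phi)=4W-2\phi W,\qquad \mathcal A(\phi^2+\tfrac12\phi^3)=-2\phi W,
\]
so $\mathcal A\Theta=-4W$. The function $\psi-\phi$ vanishes at $y=0$ and is $O(\eps)$ in $C^1$. Replacing $\psi$ by $\phi$ in $\mathcal MB^*$ therefore costs $O(\eps y)$, and
\[
\mathcal MB^*=(\partial_\sigma+\mathcal A-4\mu)B^*+O(\eps y)=-4\mu+4\Bigl(\mu-\frac1K\Bigr)W-\frac{5\mu}{K}\Theta+O(\eps y).
\]
Since $y\le(1+K)W$, this proves \eqref{approx}.

\textbf{Step 2: the remainder.} Write $B=fB^*+K^{-2}WV$ for $y>0$. The function $V$ is bounded on bounded time intervals, because $B-fB^*$ is $C^1$ and vanishes at $y=0$. At $y=0$, equation \eqref{B} reads $f'=4\mu f-8\av{(\psi-\mu)B}$. The terms of order $f/K$ cancel by \eqref{approx}, and $\av{|\psi-\mu|}\le2\mu$. Hence
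\begin{equation}\label{f}
|f'|\lesssim K^{-2}|f|+K^{-3}\|V\| .
\end{equation}
Subtracting from \eqref{B} its value at $y=0$ gives
\[
\mathcal M(K^{-2}WV)=f'(1-B^*)-f(\mathcal MB^*+4\mu).
\]
Multiply by $K^2/W$ and use \eqref{approx} and \eqref{f}. We obtain
\[
\Bigl|DV+\Gamma V+\frac{3\psi_y}{W}\,\py(WV)\Bigr|\lesssim|f|+K^{-1}\|V\|,\qquad \Gamma=4(1-\psi)-6\mu+\frac{\phi\,\py\psi}{W},
\]
with constants depending only on $a_0$. By \eqref{psi}, $\Gamma=1+3W+o(1)$. Moreover $\phi\,\py W=\phi(y-W)\le W^2$, so the integral term is at most $(3W+o(1))\|V\|$ in absolute value. Since $3W\le\frac34(1+3W)$, for large $\sigma_0$ we get
\[
|DV+\Gamma V|\le\Gamma\bigl(\tfrac45\|V\|+C|f|\bigr).
\]
Lemma \ref{lem:damp} yields $\|V(\sigma)\|\le\|V(\sigma_0)\|+C\sup_{[\sigma_0,\sigma]}|f|$. Insert this in \eqref{f}. As $K^{-2}\asymp\sigma^{-2}$ is integrable, Gronwall's lemma shows that $f$ is bounded, and hence so is $V$. Then $|f'|\lesssim\sigma^{-2}$, and the proposition follows.
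\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:b}]
By Proposition \ref{prop:B} and \eqref{K},
\[
c(t)=\Bigl(\frac{T-t}{\lambda}\Bigr)^4f=f_\infty+O(s^{-1}),\qquad (T-t)^4b=c(t)B^*+O(s^{-2}).
\]
Since $y\Theta'(y)$ is bounded, $\Theta(y)=\Theta(z)+O(\delta)$. Thus \eqref{delta} gives
\[
B^*=e^{-z}-\frac{2\ln s}{s}ze^{-z}+\frac{(1+C_\nu)ze^{-z}+\Theta(z)}{s}+O\Bigl(\frac{(\ln s)^2}{s^2}\Bigr).
\]
Multiplying by $c(t)$ gives the expansion, because $\Psi=f_\infty\bigl((1+C_\nu)ze^{-z}+\Theta\bigr)$.
\end{proof}

\section{Analytic bounds and extension}\label{sec:an}

\subsection{Setting and objective}

Let $u_0$ be as in Theorem \ref{thm:main}, and let $\sigma_0$ correspond to $t_0$. Each time we require $\sigma_0$ to be large, the requirement depends only on $a_0$. We use the weights
\[
\omega_0=\psi+\frac1K,\qquad\omega_k=\psi\quad(k\ge1).
\]
For large $\sigma_0$ and $0\le n\le k$, they satisfy
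\begin{equation}\label{weights}
\psi\le\omega_k\le2,\qquad \omega_n\omega_{k-n}\le2\omega_k,\qquad\int_0^K\omega_0\,dy\lesssim1 .
\end{equation}
Theorem \ref{thm:main} will follow from the next estimate.

\begin{proposition}\label{prop:an}
There is $C$ such that $|F_i^{[k]}|\le C^{i+k}\omega_k$ for all $i\ge1$, $k\ge0$, $\sigma\ge\sigma_0$ and $0\le y\le K$.
\end{proposition}

We first bound the coefficients and the initial data.

\begin{lemma}\label{lem:coef}
There is $A\ge1$ such that
\[
n|\psi^{[n]}|\le A^n\psi\quad(n\ge1,\ \sigma\ge\sigma_0),\qquad
|F_i^{[k]}|\le A^{i+k}\psi\quad(i\ge1,\ k\ge0,\ \sigma=\sigma_0).
\]
\end{lemma}

\begin{proof}
At time $\sigma_0$ the function $\psi=\lambda a+\mu$ is analytic in $y$, and $\alpha_y=\eps/\psi$. So $y\mapsto\alpha$ is an analytic diffeomorphism, and $g=\eps(1/\psi-1)$ is analytic in $\alpha\in[0,1]$. Thus $g$ and $g'$ are holomorphic and bounded on a complex neighborhood of $[0,1]$.

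Now fix $\sigma\ge\sigma_0$ and $y_0\in[0,K]$, and apply Cauchy's existence theorem to
\[
\alpha_y=\eps+g(\alpha),\qquad(\ln\psi)_y=-g'(\alpha).
\]
It extends $\psi$ holomorphically to a disc around $y_0$ whose radius does not depend on $\sigma$ or $y_0$, and $|\psi|\lesssim\psi(y_0)$ on this disc. Cauchy's inequalities give the first bound. The second follows from Cauchy's inequalities for $u_0$, since $\psi(\sigma_0,\cdot)$ has a positive minimum.
\end{proof}

Fix $\sigma_1>\sigma_0$. For $i\ge1$ and $k\ge0$, define the finite numbers
\[
N_{i,k}=\sup_{\sigma_0\le\sigma\le\sigma_1}\bigl\|F_i^{[k]}/\omega_k\bigr\|,\qquad
S_{i,k}=\sup_{\sigma_0\le\sigma\le\sigma_1}\bigl\|Q_i^{[k]}/\omega_k\bigr\| .
\]
No constant below depends on $\sigma_1$.

\subsection{The linear estimate}

\begin{lemma}\label{lem:lin}
For all $i\ge1$ and $k\ge0$,
\[
N_{i,k}\lesssim A^{i+k}+\sum_{n=1}^kA^nN_{i,k-n}+\frac{S_{i,k}}{i}.
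\]
\end{lemma}

\begin{proof}
For $(i,k)=(1,0)$ this follows from Proposition \ref{prop:B}.

\emph{Case $k=0$, $i\ge2$.} By \eqref{Fi}, the function $V=F_i/\omega_0$ satisfies $|DV+\Gamma V|\le PN_{i,0}+S_{i,0}$, where
\[
\Gamma\omega_0=D\omega_0+d_i\omega_0,\qquad
P\omega_0=(2i+1)|\psi_y|\,\py\omega_0+(4i+4)\av{(\psi+\mu)\omega_0}.
\]
By \eqref{ids}, $D\omega_0=-\psi(1-\psi)-\mu/K\le0$. So $\Gamma\le4i$, and
\[
\Gamma\omega_0=(i-1)\omega_0+(2i+1)\psi(1-\psi)+\frac{2i+2}{K}+o(1)\,i\omega_0 .
\]
By \eqref{psi},
\[
|\psi_y|\,\py\omega_0=\psi(1-\psi)+\frac{y\phi}{K}+O(\eps K),\qquad \av{(\psi+\mu)\omega_0}=\frac1{2K}+O(K^{-2}).
\]
Here $y\phi/K\le\sqrt\phi/K\lesssim K^{-1/2}\omega_0$. Subtracting, we find $\Gamma-P=i-1+o(1)\,i\ge i/3$ for large $\sigma_0$. Hence $P\le\frac{11}{12}\Gamma$ and $\Gamma\ge i/3$. Lemma \ref{lem:damp} applies with $\theta=\frac{11}{12}$ and $m=3S_{i,0}/i$.

\emph{Case $k\ge1$.} Apply $\partial_y^k/k!$ to \eqref{Fi}. The average disappears, and the Leibniz rule gives
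\begin{align*}
DF_i^{[k]}+(d_i+k\psi)F_i^{[k]}={}&Q_i^{[k]}-(2i+1)(k+1)\psi^{[k+1]}\,\py F_i\\
&+\sum_{n=1}^k\Bigl(2i+2-\frac{(2i+1)n}{k-n+1}-\frac{k-n}{n+1}\Bigr)\psi^{[n]}F_i^{[k-n]}.
\end{align*}
We use Lemma \ref{lem:coef} and the bound $|\py F_i|\lesssim N_{i,0}$. The coefficient $\frac{k-n}{n+1}$ is nonzero only for $n<k$, and then both $\psi^{[n]}$ and $F_i^{[k-n]}$ carry the weight $\psi$. So $V=F_i^{[k]}/\psi$ satisfies
\[
|DV+\Gamma V|\le S_{i,k}+C(i+k\psi)\sum_{n=1}^kA^nN_{i,k-n},
\]
where
\[
\Gamma=d_i+k\psi-(1-\psi)=i(3-2\psi-4\mu)+(k-1)\psi .
\]
Once $\mu\le\frac18$, we have $\Gamma\ge\frac i2+(k-1)\psi\ge\frac14(i+k\psi)$. Lemma \ref{lem:damp} applies with $\theta=0$.
\end{proof}

\subsection{The nonlinear terms and closure of the induction}

\begin{proof}[Proof of Proposition \ref{prop:an}]
Consider the formal series $N_i(\xi)=\sum_kN_{i,k}\xi^k$ and $S_i(\xi)=\sum_kS_{i,k}\xi^k$. In this proof, sums over $j+l=i$ have $j,l\ge1$.

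\textbf{Step 1: a majorant inequality.} By \eqref{weights}, and with $N_{j,-1}=0$,
\begin{gather*}
|(\py F_j)^{[n]}|\lesssim N_{j,n}+N_{j,n-1},\qquad |(\partial_yF_l)^{[n]}|\le(n+1)N_{l,n+1}\,\psi,\\
|(F_jF_l)^{[k]}|\le2\omega_k\sum_{n=0}^kN_{j,n}N_{l,k-n},\qquad |\av{F_jF_l}|\lesssim\frac{N_{j,0}N_{l,0}}{K}.
\end{gather*}
Since $\psi\le\omega_k$ and $1/K\le\omega_0$, formula \eqref{Qi} gives
\[
S_i\ll C\sum_{j+l=i}\bigl(iN_jN_l+j(1+\xi)N_jN_l'\bigr).
\]
By Lemma \ref{lem:lin}, there is therefore $C_*\ge1$ such that
\begin{equation}\label{maj}
N_i\ll\frac{C_*A\xi}{1-A\xi}\,N_i+C_*\biggl[\frac{A^i}{1-A\xi}+\sum_{j+l=i}\Bigl(N_jN_l+\frac ji(1+\xi)N_jN_l'\Bigr)\biggr].
\end{equation}

\textbf{Step 2: its solution.} Put $R=(2C_*+1)A$ and $G=(1-R\xi)^{-1}$. Then $1\ll G$, $G'=RG^2$ and $\xi G\ll G/R$. The last relation implies
\begin{equation}\label{half}
(1+\xi)G\ll2G,\qquad \frac{C_*A\xi}{1-A\xi}\,G\ll\frac{C_*A}{R-A}\,G=\frac12G .
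\end{equation}
Put $H=12C_*R$, and define $e_i$ for $i\ge1$ by
\begin{equation}\label{catalan}
e_i=H^i+H\sum_{j+l=i}e_je_l .
\end{equation}
We claim that
\begin{equation}\label{claim}
N_i\ll\frac{e_i}{i}\,G^{2i-1}\qquad(i\ge1).
\end{equation}
Assume this for all indices below $i$, and let $j+l=i$. Then $N_l'\ll2Re_lG^{2l}$ and $i\le2jl$, so
\[
N_jN_l+\frac ji(1+\xi)N_jN_l'\ll\frac{2+4R}{i}\,e_je_l\,G^{2i-1}.
\]
The second term on the right of \eqref{maj} is thus majorized by
\[
\frac{C_*}{i}\Bigl(iA^i+6R\sum_{j+l=i}e_je_l\Bigr)G^{2i-1}\ll\frac{e_i}{2i}\,G^{2i-1}.
\]
The coefficient of $\xi^k$ in the first term involves only $N_{i,0},\dots,N_{i,k-1}$. If these obey \eqref{claim}, then by \eqref{half} that coefficient is at most the coefficient of $\xi^k$ in $\frac{e_i}{2i}G^{2i-1}$. Induction on $k$ proves \eqref{claim}.

The quadratic equation $E=Hx/(1-Hx)+HE^2$ has a solution $E(x)$ that is holomorphic near $0$ and vanishes there. Its Taylor coefficients satisfy \eqref{catalan}, so $e_i\le C^i$. Evaluating \eqref{claim} at $\xi=1/(2R)$ gives $N_{i,k}\le(4C)^i(2R)^k$. As $\sigma_1$ was arbitrary, the proposition follows.
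\end{proof}

\subsection{Reconstruction of the two-dimensional solution}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Existence was shown in Section \ref{sec:ren}. We have
\[
u_{i,k}=(2i+1)!\,k!\,\lambda^{-3i-1}K^kF_i^{[k]} .
\]
For $t_0$ close to $T$, \eqref{K} and \eqref{delta} give $\lambda\ge(T-t)/2$ and $1\le s\le K\le2s$. Hence $\omega_k\lesssim(T-t)^Z+\mathbf 1_{k=0}/s$. Now \eqref{main-bound} follows from Proposition \ref{prop:an} for $i\ge1$. For $i=0$ it follows from $F_0=\mu-\psi$, \eqref{psi} and Lemma \ref{lem:coef}.

(ii) By \eqref{main-bound}, the series $\tilde u$ and all its derivatives in $(X,Z)$ converge locally uniformly for $t_0\le t<T$, $Z\in[0,1]$ and complex $|X|<R_X(t)$. Put $\tilde w=-\pZ\tilde u_X$ and $\tilde p=-\av{\tilde u^2}$. The function $\tilde u\tilde u_X+\tilde w\tilde u_Z+\tilde p_X$ is continuous, odd and holomorphic in $X$, and by \eqref{hier} its coefficient of $X^{2i+1}$ is $-\partial_tv_i$. Since $R_X$ decreases, we may integrate it over $[t_0,t]$ for $|X|<R_X(t)$. Comparing Taylor coefficients shows that the integral equals $\tilde u(t_0)-\tilde u(t)$. This is the momentum equation in \eqref{PE}.

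The other conditions in \eqref{PE} hold by construction, except $\tilde w|_{Z=1}=0$. Averaging the momentum equation gives $\av{\tilde u}_t=\tilde u|_{Z=1}\av{\tilde u}_X$, that is,
\[
\frac{d}{dt}\av{v_i}=\sum_{j=0}^i(2j+1)\,v_{i-j}(t,1)\av{v_j}.
\]
This triangular linear system has zero data at $t_0$. So $\av{\tilde u}=0$ and $\tilde w|_{Z=1}=0$.

Finally, let $u$ be a solution as in the statement. Its Taylor coefficients on the axis solve \eqref{hier} with the same data as the $v_i$. Since $a(t_0,\cdot)\in\mathcal O$ by \eqref{wronsk}, the uniqueness statements of Section \ref{sec:ren} show that they equal the $v_i$. Thus $u(t,\cdot,Z)$ and $\tilde u(t,\cdot,Z)$ are real-analytic on $(-R_X(t),R_X(t))$ and have the same Taylor series at $0$, so they coincide there.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CINT} C. Cao, S. Ibrahim, K. Nakanishi and E. S. Titi, \emph{Finite-time blowup for the inviscid primitive equations of oceanic and atmospheric dynamics}, Comm. Math. Phys. 337 (2015), 473--482.

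\bibitem{CISY} S. Childress, G. R. Ierley, E. A. Spiegel and W. R. Young, \emph{Blow-up of unsteady two-dimensional Euler and Navier--Stokes solutions having stagnation-point form}, J. Fluid Mech. 203 (1989), 1--22.

\bibitem{CGIM} C. Collot, T.-E. Ghoul, S. Ibrahim and N. Masmoudi, \emph{On singularity formation for the two-dimensional unsteady Prandtl system around the axis}, J. Eur. Math. Soc. 24 (2022); arXiv:1808.05967.

\bibitem{CIL} C. Collot, S. Ibrahim and Q. Lin, \emph{Stable singularity formation for the inviscid primitive equations}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 41 (2024), 317--356.

\bibitem{CIQ} C. Collot, S. Ibrahim and L. Qian, \emph{Near-blowup asymptotic analysis and analytical extension for the inviscid primitive equations}, arXiv:2610.28403 (2026).

\bibitem{HKN} D. Han-Kwan and T. T. Nguyen, \emph{Ill-posedness of the hydrostatic Euler and singular Vlasov equations}, Arch. Ration. Mech. Anal. 221 (2016), 1317--1344.

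\bibitem{KTVZ} I. Kukavica, R. Temam, V. Vicol and M. Ziane, \emph{Local existence and uniqueness for the hydrostatic Euler equations on a bounded domain}, J. Differential Equations 250 (2011), 1719--1746.

\bibitem{Nag} M. Nagumo, \emph{\"Uber das Anfangswertproblem partieller Differentialgleichungen}, Japan. J. Math. 18 (1942), 41--47.

\bibitem{Ren} M. Renardy, \emph{Ill-posedness of the hydrostatic Euler and Navier--Stokes equations}, Arch. Ration. Mech. Anal. 194 (2009), 877--886.

\bibitem{Sar} A. Sarria, \emph{Regularity of stagnation-point form solutions of the two-dimensional Euler equations}, Differential Integral Equations 28 (2015); arXiv:1306.4756.

\bibitem{SS1} A. Sarria and R. Saxton, \emph{Blow-up of solutions to the generalized inviscid Proudman--Johnson equation}, J. Math. Fluid Mech. 15 (2013); arXiv:1306.4437.

\bibitem{SS2} A. Sarria and R. Saxton, \emph{The role of initial curvature in solutions to the generalized inviscid Proudman--Johnson equation}, Quart. Appl. Math. 73 (2015); arXiv:1306.4449.

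\bibitem{Wong} T. K. Wong, \emph{Blowup of solutions of the hydrostatic Euler equations}, Proc. Amer. Math. Soc. 143 (2015), 1119--1125.

\end{thebibliography}

\end{document}
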